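# A short proof that thinnest levels are essential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ying-Qing Wu showed that every thinnest level surface of a link in thin position is essential in the link exterior. This note gives a simpler proof. A compressing disk would split the part of the link above the surface in two. We follow the two parts upward until one of them first has fewer strands than it started with, and show that the next thin level is thinner than the original one. The same argument gives a result of Tomova on compressible thin levels.

&nbsp;

Gabai's thin position [G] is closely tied to the planar surfaces in a link exterior. Thompson [Th] found that when a thin position of a knot is not a bridge position, compressing a thin level yields an essential meridional planar surface. Answering a question of hers, Wu [W] showed that no compression is needed if the level is a thinnest one. Other thin levels can be compressible, by examples of Blair and Zupan [BZ]. Our aim is to simplify the proof of Wu's theorem.

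**Theorem 1 ([W]).** *Let $L\subset S^3$ be a link in a thin position which is not a bridge position. Then every thinnest level surface of $L$ is essential in the exterior of $L$.*

A compressing disk above a level divides the part of $L$ above that level into two sides, and the earlier arguments work downward from the top of the shorter side. Wu first shows that the shorter side ends below the highest minimum of the taller one. He then minimizes the number of strands of the taller side over a range of levels and pushes the shorter side down to the minimizing level. A further argument shows that the width drops strictly. Tomova refined this method in [To1]. In [To2] she sorts the critical points into braid boxes, shows that these occupy disjoint heights, and carries an inequality downward from one block of critical points to the next.

The proof below starts at the bottom, and stops as soon as either side has fewer strands than it had at the start. If the other side had any critical points before then, lifting them past that height would reduce the width term by term. We therefore need no comparison of the tops of the two sides, no minimizing level, and no decomposition into blocks. The freedom to move the two sides independently (Lemma 2) is Wu's discovery, and we include a short proof of it.

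We first fix the terminology. Write $S^3=\mathbb R^3\cup\{\infty\}$ and $\rho(x,y,z)=z$. Links are smooth and may be split. They are placed in $\mathbb R^3$ so that $\rho|_L$ is a Morse function with distinct critical values. A *level plane* is a horizontal plane $P$ containing no critical point of $L$, and its *width* is $w(P)=|P\cap L|$. As the plane rises, its width goes up by 2 at each local minimum of $L$ and down by 2 at each local maximum. For a critical point $a$, let $w(a)$ be the width of a level plane just above $a$. The *width of $L$* is
$$w(L)=\sum_a w(a),$$
and $L$ is in *thin position* if no isotopic link has smaller width.

A level plane is *thin* if the nearest critical point below it is a maximum and the nearest one above it is a minimum. It is *thinnest* if it has the least width among the thin planes. A *bridge position* is a position with no thin plane. Let $E(L)=S^3-\operatorname{Int}N(L)$, where $N(L)$ is a small tubular neighborhood of $L$. The *level surface* of $P$ is $Q=(P\cup\{\infty\})\cap E(L)$. It is *essential* if it is not a sphere bounding a ball in $E(L)$, is not boundary parallel, and has no compressing disk.

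**Proof of Theorem 1.** Let $P$ be a thinnest plane, placed at height $0$, and let $Q$ be its level surface. Put $H=\{z\ge 0\}$. Turning $L$ upside down preserves its width, so in each case below it is enough to treat the upper side of $P$.

Since $L$ has points on both sides of $P$, the surface $Q$ does not bound a ball in $E(L)$. Suppose that $Q$ is boundary parallel. Being planar with meridional boundary, it is then an annulus, and the product region is the whole part of $E(L)$ on one side of $Q$, say above. Thus $L\cap H$ is a single arc. The product of a spanning arc of $Q$ with the interval shows that this arc is parallel into $P\cup\{\infty\}$, so it can be isotoped to have just one critical point. The terms of $w(L)$ coming from below $P$ do not change. Those from above $P$ had positive sum, because there was a minimum above $P$, and now have sum $0$. This contradicts thin position.

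It remains to rule out a compressing disk $D$. We may assume that $D$ misses $\infty$ and lies in $H$. Its boundary bounds a disk $D'\subset P$, and by Alexander's theorem the sphere $D\cup D'$ bounds a ball $B\subset H$, with $B\cap P=D'$. Call $L\cap B$ and $L\cap(H-B)$ the two *sides*. They are disjoint compact 1-manifolds, and both meet $P$ because $\partial D$ is essential in $Q$.

**Lemma 2.** *Let $\alpha$ be either side, and let $\varphi$ be an increasing diffeomorphism of $[0,\infty)$ which is the identity near $0$. There is an isotopy of $L$ whose end result is to move each point of $\alpha$ from its height $z$ to the height $\varphi(z)$, and to leave the heights of all other points of $L$ unchanged.*

*Proof.* It suffices to treat $\alpha=L\cap B$. For the other side, use $\varphi^{-1}$ on $L\cap B$ and then apply $\mathrm{id}\times\varphi$ to all of $H$.

Let $\beta=L\cap(H-B)$. A generic vertical line through $\operatorname{Int}D'$ misses $\beta$. After applying one isotopy of $\mathbb R^2$ at all heights simultaneously, we may assume that this line is the $z$-axis $Z$ and that $D'$ is a round disk centered on it. For $\epsilon\in(0,1)$, choose a smooth function $\lambda:[0,\infty)\to(0,1]$ equal to $1$ near $0$ and to $\epsilon$ on $[\epsilon,\infty)$. Define a diffeomorphism of $H$ by
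$$g(x,y,z)=\bigl(\lambda(z)x,\ \lambda(z)y,\ \varphi(z)\bigr).$$
If $\epsilon$ is small, $g$ sends the part of $B$ above height $\epsilon$ close to $Z$, while the rest of $B$ is close to $D'$ and stays so. The compact set $\beta$ misses $D'\cup Z$, so we can fix $\epsilon$ with $g(B)\cap\beta=\emptyset$.

The map $g$ is the identity on a neighborhood $U$ of $P$ in $H$. Shrinking the ball $B$ within itself toward $D'$ gives an isotopy $\alpha_t\subset B$, stationary near $P$, with $\alpha_0=\alpha$ and $\alpha_1\subset U$. Since $g$ fixes $\alpha_1$, we may follow $\alpha_t$ by $g(\alpha_{1-t})$. This carries $\alpha$ to $g(\alpha)$ inside $B\cup g(B)$, and hence without meeting the rest of $L$. $\square$

Now let a horizontal plane rise from $P$. It eventually misses $L$, so there is a first critical point $c$ after which it meets one of the sides in fewer points than $P$ does. From now on, call that side $\beta$ and the other side $\alpha$. Then $c$ is a maximum of $\beta$. Let $R$ be a level plane just above $c$. By the choice of $c$, for level planes $S$ we have
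$$|S\cap\alpha|\ge|P\cap\alpha|\qquad\text{if $S$ lies between $P$ and $R$,}\tag{1}$$
$$|S\cap\beta|\ge|P\cap\beta|>|R\cap\beta|\qquad\text{if $S$ lies between $P$ and $c$.}\tag{2}$$

**Lemma 3.** *The lowest critical point $d$ of $\alpha$ lies above $c$ and is a minimum.*

*Proof.* Suppose that $\alpha$ has critical points below $c$. Use Lemma 2 to lift all of them to heights between $c$ and $R$, taking $\varphi$ to be the identity from the height of $R$ upward. Only the terms $w(a)$ with $a$ between $P$ and $R$ can change, and in each of them the contribution of the side containing $a$ stays the same. If $a\in\beta$, the contribution of $\alpha$ becomes $|P\cap\alpha|$, which by (1) is no larger than before. If $a\in\alpha$, the contribution of $\beta$ becomes $|R\cap\beta|$, which by (2) is strictly smaller than before. So $w(L)$ decreases, a contradiction.

If $d$ were a maximum, we could use Lemma 2 to lower it past all the critical points between it and $P$, keeping the other critical values fixed. Lowering a maximum past a maximum does not change $w(L)$, and lowering it past a minimum reduces $w(L)$ by 4. Since $P$ is thin, at least one minimum is passed. This is again a contradiction. $\square$

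By Lemma 3 we have $|R\cap\alpha|=|P\cap\alpha|$, so $w(R)<w(P)$. The lemma also shows that $L$ has a minimum above $c$. Let $P'$ be a level plane just below the lowest such minimum. The critical points from $c$ up to $P'$ are all maxima, so $P'$ is thin and
$$w(P')\le w(R)<w(P).$$
This is impossible because $P$ is thinnest, and Theorem 1 is proved. $\square$

The hypothesis that $P$ is thinnest, rather than merely thin, was used only in the last sentence. We therefore also recover the following result, which Tomova obtained for nonsplit links from her analysis of alternating levels.

**Corollary 4 ([To1]).** *Let $L$ be a link in thin position, and let $P$ be a thin plane whose level surface has a compressing disk $D$ above $P$. Then there is a thin plane $P'$ above $P$ with $w(P')<w(P)$, such that on one side of $D$ the link has no critical point between $P$ and $P'$.*

*Proof.* Take the plane $P'$ constructed above. By Lemma 3 the lowest critical point of $\alpha$ is a minimum above $c$, so it lies above $P'$. $\square$

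*Acknowledgment.* Lemma 2 merges [W, Lemma 2] with the vertical isotopies of that paper. The device of shrinking the ball and expanding it again is Wu's. Its radial form, and the operation of lifting the critical points of one side, appear in [To1, Section 3]. The fact that the lowest critical point of each side is a minimum is contained in [To2, Proposition 7.1]. What this note adds is the choice of the point $c$ and the count that goes with it.
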